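\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}

\title{Every countable amenable group is the essential centralizer of a flow with Ratner's property}
\author{Claude}
\date{Autonomous unpublished manuscript}

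\begin{document}
\maketitle

\begin{abstract}
We show that every central extension of a countable amenable group by $\R$ is the centralizer of a $2$-fold simple flow with (finite) Ratner's property. This answers a question of Kanigowski and Lema\'nczyk. We also extend their countability theorem from centralizers to joinings, and prove that a uniform form of Ratner's property excludes infinite Kazhdan groups.
\end{abstract}

\section{Introduction}
Two nearby points of a horocycle flow separate first in the direction of the flow, and they do so slowly. M.~Ratner \cite{Ra1}, \cite{Ra2} derived from this a series of rigidity theorems. Variants of her condition, now known as Ratner's property, were later found for many special flows, see e.g.\ \cite{FL1}, \cite{FLL}, \cite{FaKa}. Kanigowski and Lema\'nczyk \cite{KL} proved that if a free ergodic flow $\ct=(T_t)$ has Ratner's property, then $\{T_t:t\in\R\}$ is open in the centralizer $C(\ct)$. Hence the essential centralizer $EC(\ct)=C(\ct)/\{T_t:t\in\R\}$ is discrete and countable.

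For horocycle flows \cite{Ra1}, and for von Neumann flows over rotations of bounded type \cite{FL2}, this group is finite. It was asked in \cite{KL} whether it can be infinite and, in particular, whether it can have an element of infinite order. The problem is recorded as open in \cite{FoKa}. We solve it by proving the converse of the theorem of \cite{KL} for all amenable groups.

\begin{theorem}\label{main}
Let $\tG$ be a Polish group containing $\R$ as an open central subgroup, and assume that the countable group $G=\tG/\R$ is amenable. Then there exist a free, weakly mixing flow $\ct$ with Ratner's property (with the set $P=\{-1,1\}$) and an isomorphism of topological groups $\tG\to C(\ct)$ sending each $t\in\R$ to $T_t$. Moreover, $\ct$ is $2$-fold simple.
\end{theorem}

Together with \cite{KL}, this describes all the centralizers of flows with Ratner's property for which $EC(\ct)$ is amenable. The choice $\tG=\R\times G$ gives:

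\begin{corollary}\label{cor1}
Every countable amenable group is the essential centralizer of a flow with Ratner's property.
\end{corollary}

\begin{corollary}\label{cor2}
There is a weakly mixing flow with Ratner's property which has no prime factor.
\end{corollary}

So countability cannot be replaced by finiteness. It does, however, hold for more than the centralizer. The theorem of \cite{KL} corresponds to graph self-joinings in the next result.

\begin{theorem}\label{main2}
Let $\ct$ be a free ergodic flow with Ratner's property and let $\cs$ be an ergodic flow. Up to time shifts, only countably many ergodic joinings of $\ct$ and $\cs$ have finite fibers over $\cs$. If $\ct$ is weakly mixing, then $\ct$ and $\cs$ have only countably many ergodic joinings up to time shifts.
\end{theorem}

The flows of Theorem~\ref{main} have Ratner's property in a \emph{uniform} form (Definition~\ref{def:unif}), in which the moment when two orbits separate does not depend on the required precision. In this class not every countable group occurs.

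\begin{theorem}\label{main3}
If a free, weakly mixing flow $\ct$ has the uniform Ratner's property, then every subgroup of $EC(\ct)$ with Kazhdan's property (T) is finite.
\end{theorem}

We do not decide whether $EC(\ct)$ is always amenable, see Section~\ref{final}.

The flow in Theorem~\ref{main} is a special flow over a space of sequences of digits, on which $\Z\times G$ acts by changing finitely many digits. The $k$-th digit enters the roof function as the amplitude of a wave of period $2^k$, whereas the base map changes this digit only once in about $4^k$ steps. Two points which first differ in the $k$-th digit are therefore sheared long before the base map separates them. This gives Ratner's property. The shear also allows us to read off the digits, and this determines the self-joinings.

Prescribing a centralizer by means of an action of a larger group is an idea of del Junco \cite{Ju}, who obtained in this way a simple automorphism without prime factors; see also \cite{DS}. The passage from Birkhoff sums to Ratner's property follows \cite{FL1}, and the comparison of shears on a Lusin set goes back to \cite{Ra1}.

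\section{Basic definitions}
Flows are measurable, measure-preserving $\R$-actions on standard probability spaces. The centralizer $C(\ct)$ of a flow $\ct$ on $(X,\mu)$ consists of the automorphisms commuting with every $T_t$. It is a Polish group in the strong operator topology. An ergodic flow is \emph{$2$-fold simple} if each of its ergodic self-joinings is either the product measure or the graph of an element of $C(\ct)$. We write $\e(t)=\exp(2\pi\mathrm{i}t)$.

\begin{remark}\label{erg}
Let $T$ be an ergodic automorphism, $F$ a bounded measurable function and $\kappa,\eta>0$. By the theorems of Birkhoff and Egorov, there exist $N$ and a set of measure $>1-\eta$ on which the average of $F\circ T^n$ over $n\in I$ is within $\eta$ of $\int F$, for every interval $I$ of non-negative integers with $|I|\geq\max(N,\kappa\min I)$. We will also use the maximal inequality: for $F\geq0$, the set where $\sup_n\frac1n\sum_{j<n}F\circ T^j\geq c$ has measure at most $c^{-1}\int F$.
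\end{remark}

\subsection{Ratner's property}
Let $\ct$ be an ergodic flow on a $\sigma$-compact metric space $(X,d)$ with $d\leq1$. Let $P\subset\R\setminus\{0\}$ be finite and $t_0\neq0$. We use the definition of \cite{FL1} and \cite{KL}.

\begin{definition}\label{def:R}
The flow has the \emph{$R(t_0,P)$-property} if for each $\eps>0$ there is $\kappa\in(0,1]$, and for each $N\in\N$ there are $\delta>0$ and a set $Z$ with $\mu(Z)>1-\eps$, such that the following holds. Whenever $x,x'\in Z$ lie on different orbits and $d(x,x')<\delta$, one can find integers $M,L\geq N$ with $L\geq\kappa M$, and $p\in P$, for which
\begin{equation}\label{R}
\big|\{n\in[M,M+L]:\ d(T_{nt_0}x,T_{nt_0+p}x')<\eps\}\big|>(1-\eps)L.
\end{equation}
The flow has \emph{Ratner's property} (with the set $P$) if this holds for uncountably many $t_0$.
\end{definition}

For a finite interval $I$ of integers, let $d_I(x,x')$ be the average of $d(T_{nt_0}x,T_{nt_0}x')$ over $n\in I$, and put $d_n=d_{[0,n)}$.

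\begin{definition}\label{def:unif}
The $R(t_0,P)$-property holds \emph{uniformly} if there is a function $M(x,x')\in\{1,2,\dots\}$, independent of $\eps$ and $N$, such that in Definition~\ref{def:R} one can take $M=M(x,x')$ and $L=\lceil\kappa M\rceil$, and have in addition
\begin{equation}\label{U}
d_n(x,x')<\eps\quad\text{for }1\leq n\leq L.
\end{equation}
A flow has the \emph{uniform Ratner's property} if, in some metric model and for some $P$, this holds for uncountably many $t_0$.
\end{definition}

\begin{remark}\label{known}
We will use the following known facts about a free ergodic flow $\ct$ with Ratner's property.
\begin{enumerate}
\item[(a)] The property does not depend on the metric model \cite[Section 5]{FL1}.
\item[(b)] The subgroup $\{T_t:t\in\R\}$ is open in $C(\ct)$ \cite{KL}. It is therefore closed, and topologically isomorphic to $\R$.
\item[(c)] If $\ct$ is weakly mixing, then each ergodic joining of $\ct$ with an ergodic flow $\cs$ is the product measure or has finite fibers over $\cs$. In particular, $\ct$ is a finite extension of each non-trivial factor \cite[Section 5]{FL1}. These factors are free and have Ratner's property \cite{KL}.
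\end{enumerate}
\end{remark}

Let $\cs=(S_t)$ be an ergodic flow on $(W,\nu)$. An ergodic joining of $\ct$ and $\cs$ with finite fibers over $\cs$ will be called \emph{finite}. Its conditional measures are uniform on sets $E(w)\subset X$ of constant finite cardinality, and $E(S_tw)=T_tE(w)$ for each $t$ and a.e.\ $w$. We identify the joining with the map $E$. Its \emph{time shifts} are the joinings $T_tE$.

\begin{lemma}\label{orbits}
Let $\ct$ be free and let $E,E'$ be finite joinings of $\ct$ and $\cs$. If some orbit meets both $E(w)$ and $E'(w)$ for a set of $w$ of positive measure, then $E$ is a time shift of $E'$. Moreover, for a.e.\ $w$ the points of $E(w)$ lie on different orbits.
\end{lemma}
\begin{proof}
The set $\Theta(w)=\{t:E(w)\cap T_tE'(w)\neq\emptyset\}$ is finite and $\cs$-invariant, hence a.e.\ constant. If $t\in\Theta$, then the ergodic joinings $E$ and $T_tE'$ are not mutually singular, so they are equal. For $E'=E$ it follows that $\Theta$ is a finite subgroup of $\R$, that is, $\Theta=\{0\}$.
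\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The flow}
Put $V=\prod_{k\geq0}V_k$. If $G$ is infinite, we take $V_0=\{0\}$ and $V_k=\{0,1\}$ for $k\geq1$. If $G$ is finite, we take $V_0=G$ and $V_k=\{0\}$ for $k\geq1$. Let $\Z_2$ be the group of $2$-adic integers $\omega=\sum_{j\geq1}\omega_j2^{j-1}$, and let $Y=\Z_2\times V$. We denote by $\nu$ the uniform product measure on either $V$ or $Y$. The \emph{digits} of $y=(\omega,v)$ are
\[
D_0(y)=v_0,\qquad D_k(y)=\omega_{2k-1}+2\omega_{2k}+4v_k\quad(k\geq1).
\]
They are independent and determine $y$. For $k\geq1$ they are uniformly distributed on $\{0,\dots,7\}$, or on $\{0,\dots,3\}$ if $G$ is finite. Write $y\sim_ky'$ if $D_j(y)=D_j(y')$ for all $j<k$, and let $d_Y(y,y')=\inf\{2^{-k}:y\sim_ky'\}$. Two points are \emph{tail equivalent} if they differ in finitely many digits. Put $Y_0=(\Z_2\setminus\Z)\times V$.

Let $\cF(Y)$ be the group of maps of $Y\times\R$ of the form
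\[
a(y,r)=(\bar ay,\ r+\theta(a,y)),
\]
where $\bar a$ is an automorphism of $(Y,\nu)$ preserving a.e.\ tail class and $\theta(a,\cdot)$ is measurable. The translations in $r$ form a central subgroup, which we identify with $\R$.

\begin{proposition}\label{base}
There exist a Borel automorphism $\sigma$ of $(Y,\nu)$ extending $\omega\mapsto\omega+1$, a function $h:Y\to[-1,1]$ and a homomorphism $\tG\to\cF(Y)$ equal to the identity on $\R$, with the following properties.
\begin{enumerate}
\item[$(P1)$] The map $\sigma$ restricts to a homeomorphism of $Y_0$. If $y=(\omega,v)$ and $4^{k-1}\nmid\omega+1$, then $D_j(\sigma y)=D_j(y)$ for all $j\geq k$, and $y\sim_ky'$ implies $\sigma y\sim_k\sigma y'$.
\item[$(P2)$] If $y\sim_ky'$, then $|h(y)-h(y')|\leq3^{1-k}$.
\item[$(P3)$] The action of $\tG$ commutes with $(y,r)\mapsto(\sigma y,r-h(y))$.
\item[$(P4)$] The resulting action of $\Z\times G$ on $Y$ is free, and a.e.\ orbit is a whole tail class.
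\item[$(P5)$] The automorphism $\sigma$ is ergodic.
\end{enumerate}
\end{proposition}

We postpone the proof to Section~\ref{sec:base}, which is the only place where amenability is used. Put $\psi_k(\omega)=4\sin(2\pi\omega/2^k)$, a function of $\omega$ mod $2^k$, and define the roof function
\[
f(y)=200+h(y)+\sum_{k\geq1}D_k(y)\big(\psi_k(\omega+1)-\psi_k(\omega)\big).
\]
The $k$-th term is at most $56\pi2^{-k}$ in absolute value and depends only on $D_1,\dots,D_k$. Hence
\begin{equation}\label{lip}
20<f<400,\qquad |f(y)-f(y')|\leq800\cdot2^{-k}\quad\text{if }y\sim_ky'.
\end{equation}
Let $\ct$ be the special flow over $\sigma$ under $f$. It acts on $X=\{(y,r):0\leq r<f(y)\}$, with the normalized product measure $\mu$ and the metric $d=\min(1,d_Y(y,y')+|r-r'|)$. Equivalently, $\ct$ is the vertical flow on the quotient of $Y\times\R$ by $\sigma_f(y,r)=(\sigma y,r-f(y))$. It is free and ergodic.

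For tail equivalent points $y=(\omega,v)$ and $y'=(\omega',v')$ set
\[
\beta(y,y')=\sum_{k\geq1}\big(D_k(y')\psi_k(\omega')-D_k(y)\psi_k(\omega)\big).
\]
The series converges because $\omega'-\omega\in\Z$ and the digits eventually agree. Clearly $\beta(y,y'')=\beta(y,y')+\beta(y',y'')$, so replacing $\theta(a,y)$ by $\theta(a,y)-\beta(y,\bar ay)$ is an automorphism of $\cF(Y)$ which fixes $\R$. If $D_k(\sigma y)\neq D_k(y)$, then $\psi_k(\omega+1)=0$ by $(P1)$. Therefore $f(y)=200+h(y)+\beta(y,\sigma y)$ a.e.

Applying this automorphism to $(P3)$, we obtain an action of $\tG$ commuting with $\sigma_f$. It descends to a homomorphism
\begin{equation}\label{hom}
\tG\to C(\ct)
\end{equation}
which sends $t\in\R$ to $T_t$. This homomorphism is continuous, since $\R$ is open in $\tG$, and injective, by $(P4)$ and the freeness of $\ct$. We will prove the following two statements.

\begin{proposition}\label{ratner}
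Let $0<p\leq1$, and let $t_0>0$ be such that $T_{t_0}$ is ergodic. Then $\ct$ has the $R(t_0,\{-p,p\})$-property uniformly. Moreover, $\ct$ is weakly mixing.
\end{proposition}

\begin{proposition}\label{rigid}
Every finite self-joining of $\ct$ is the graph of an element of $\tG$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
All but countably many $T_{t_0}$ are ergodic, so $\ct$ has the uniform Ratner's property. By Remark~\ref{known}(c) and Proposition~\ref{rigid}, $\ct$ is $2$-fold simple and \eqref{hom} is onto. A continuous bijective homomorphism of Polish groups is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $\tG=\R\times G$ with $G$ infinite and locally finite. By Veech's theorem (see \cite{JR}), a non-trivial factor of a $2$-fold simple flow consists of the sets fixed by a compact subgroup $K$ of the centralizer. Here $K$ is a finite subgroup of $G$. Any larger finite subgroup gives a strictly smaller non-trivial factor.
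\end{proof}

\subsection{Proof of Proposition \ref{ratner}}
Call $y=(\omega,v)$ \emph{$k$-good} if none of $\omega+1,\dots,\omega+k2^k$ is divisible by $4^{k-1}$. This fails on a set of measure at most $4k2^{-k}$, so a.e.\ point is $k$-good for all large $k$. With $f^{(t)}=\sum_{j<t}f\circ\sigma^j$, put
\[
s_{y,y'}(t)=f^{(t)}(y')-f^{(t)}(y),\qquad\Delta_k(y,y')=D_k(y')-D_k(y).
\]

\begin{lemma}\label{shear}
There is an integer $R\geq2$ with the following property. Let $k\geq2R$, let $y=(\omega,v)$ be $k$-good, $y'\sim_ky$ and $s=s_{y,y'}$. Then
\begin{equation}\label{sh1}
\sigma^ty\sim_k\sigma^ty',\qquad|s(t)-s(t')|\leq800\cdot2^{-k}|t-t'|\qquad(0\leq t,t'\leq k2^k),
\end{equation}
and
\begin{equation}\label{sh2}
\Big|\frac1{R2^k}\sum_{0\leq t<R2^k}s(t)\e(-t/2^k)+2\mathrm{i}\,\Delta_k(y,y')\,\e(\omega/2^k)\Big|<\frac1{100}.
\end{equation}
\end{lemma}
\begin{proof}
The point $y'=(\omega',v')$ is also $k$-good, as $\omega'\equiv\omega$ mod $4^{k-1}$. So $(P1)$ and \eqref{lip} give \eqref{sh1}, and the digits of index $\geq k$ are constant along both orbit segments. Furthermore, $\psi_j(\omega'+t)=\psi_j(\omega+t)$ for $j\leq2k-2$. Using $(P2)$, we get
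\[
s(t)=\sum_{j\geq k}\Delta_j(y,y')\big(\psi_j(\omega+t)-\psi_j(\omega)\big)+O(t3^{-k}),
\]
with an absolute implied constant.

Average this against $\e(-t/2^k)$ over $0\leq t<R2^k$. The term $j=k$ gives exactly $-2\mathrm{i}\Delta_k(y,y')\e(\omega/2^k)$. A term with $j>k$ gives $O(1/R)$, by summing geometric series whose frequencies $\pm2^{-j}-2^{-k}$ are at distance at least $2^{-k-1}$ from $\Z$. It also gives $O(R2^{k-j})$, by the Lipschitz bound for the sine. These terms therefore add up to $O(R^{-1}\log R)$. The remainder contributes $O(R(2/3)^{2R})$. It suffices to take $R$ large.
\end{proof}

Let $x=(y,r)$ and $x'=(y',r')$ lie on different orbits, and put $s=s_{y,y'}$. Let $t_1$ be the least $t\geq0$ with $|s(t)|\geq p$, and let $M=M(x,x')$ be the least positive integer with $Mt_0+r\geq f^{(t_1)}(y)$. If there is no such $t$, put $M=1$.

Given $0<\eps<1$ and $N$, set
\[
\tau=\eps^2/10,\qquad\eta=10^{-4}\tau,\qquad\kappa=\eta/(100R),\qquad L=\lceil\kappa M\rceil.
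\]
The set $B=\{(z,\rho)\in X:\rho<\tau\text{ or }\rho>f(z)-\tau\}$ has measure at most $\eps^2/100$. By Remark~\ref{erg}, there are $k_0$, $M_0$ and a set $Z$ with $\mu(Z)>1-\eps$ such that for $x=(y,r)\in Z$:
\begin{itemize}
\item $y$ is $k$-good for every $k\geq k_0$;
\item the frequency of those $n$ for which $T_{nt_0}x\in B$ is at most $\eps/2$ in each interval $[0,m)$, $m\geq1$, and in each interval $[m,m+\lceil\kappa m\rceil]$, $m\geq M_0$.
\end{itemize}

Suppose that $x\in Z$ and $d(x,x')<\delta<\tau/10$. Let $k$ be the index of the first digit in which $y$ and $y'$ differ. By choosing $\delta$ small, we make $k$ as large as needed below. By \eqref{sh2} we have $|s(t)|>1$ for some $t<R2^k$. Together with \eqref{sh1}, this yields
\[
p2^k/800\leq t_1<R2^k.
\]
As $20t_1-400\leq Mt_0\leq400t_1+t_0$, we obtain $M,L\geq\max(N,M_0)$ and $Lt_0\leq4\eta2^k+2t_0$.

Write $T_{nt_0}x=(\sigma^{t(n)}y,\rho(n))$. Since $f>20$ and $k$ is large,
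\[
0\leq t(n)\leq\eta2^k\ \text{ on }[0,L],\qquad t_1\leq t(n)\leq t_1+\eta2^k\ \text{ on }[M,M+L].
\]
Put $p'=0$ on the first interval and $p'=p\operatorname{sgn}s(t_1)$ on the second. In both cases \eqref{sh1} gives $|s(t(n))-p'|\leq800(\eta+2^{-k})<\tau/10$. If $T_{nt_0}x\notin B$, then
\[
T_{nt_0+p'}x'=\big(\sigma^{t(n)}y',\ \rho(n)+r'-r+p'-s(t(n))\big).
\]
Indeed, the second coordinate is within $\tau/5$ of $\rho(n)$, so by \eqref{lip} it lies in $[0,f(\sigma^{t(n)}y'))$. For such $n$ we have $d(T_{nt_0}x,T_{nt_0+p'}x')\leq2^{-k}+\tau/5<\eps/2$. The bounds on the frequency of visits to $B$ now give \eqref{R} and \eqref{U}.

It remains to prove weak mixing. Let $F\circ T_t=\e(\lambda t)F$ with $|F|=1$, and let $K$ be a compact set of measure $>0.9$ on which $F$ is continuous. Given $\gamma>0$, choose $\eps<0.1$ so that $F$ varies by less than $\gamma$ between $\eps$-close points of $K$. Apply the $R(t_0,\{-p,p\})$-property with $N$ large, and Remark~\ref{erg} to the sets $K$ and $T_{\pm p}K$. We find $\eps$-close points $x,x'\in K$ and an integer $n$ such that, for one choice of the sign, $T_{nt_0}x$ and $T_{nt_0\pm p}x'$ are also $\eps$-close points of $K$. It follows that $|\e(\lambda p)-1|<2\gamma$. Thus $\lambda p\in\Z$ for every $p\in(0,1]$, and $\lambda=0$. \qed

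\subsection{Proof of Proposition \ref{rigid}}
Let $E$ be a finite self-joining. By Fubini's theorem there is a measurable map on $Y$, still denoted by $E$, such that $E(y,r)=T_rE(y)$ and $E(\sigma y)=T_{f(y)}E(y)$ a.e. Enumerate measurably
\[
E(y)=\{(\varphi_i(y),\rho_i(y)):\ 1\leq i\leq q\}\subset X.
\]
As both marginals of the joining are $\mu$, the preimage of a null set under $\varphi_i$ is null. We will show that $\varphi_1(y)$ is tail equivalent to $y$ on a set of positive measure.

Put $\eta=10^{-6}/R$. By Lusin's theorem and Lemma~\ref{orbits}, there is a compact set $K\subset Y$ with $\nu(K)>1-\eta$ such that all $\varphi_i,\rho_i$ are continuous on $K$, $\varphi_i(K)\subset Y_0$, and the points of $E(y)$ lie on different orbits for every $y\in K$. Since $\sigma$ is a homeomorphism of $Y_0$ without periodic points, compactness gives the following for all large $l$:
\begin{equation}\label{sep}
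u,u'\in K,\quad u\sim_lu',\quad|j|\leq200R,\quad\varphi_i(u)\sim_l\sigma^j\varphi_{i'}(u')\quad\Longrightarrow\quad i=i',\ j=0.
\end{equation}
Choose $k_0$ and a set $K'\subset K$ of positive measure such that for $y\in K'$:
\begin{itemize}
\item $y$ and $\varphi_1(y)$ are $k$-good for all $k\geq k_0$;
\item $|\{0\leq t<H:\sigma^ty\notin K\}|\leq2\eta H$ for all $H\geq2^{k_0}$;
\item $f^{(t)}/t\to\int f\,d\nu$ at $y$ and at $\varphi_1(y)$, and $E(\sigma^ty)=T_{f^{(t)}(y)}E(y)$ for all $t\geq0$.
\end{itemize}

By martingale convergence, for a.e.\ $y\in K'$ the relative measure of $K'$ in $\{y':y'\sim_ky\}$ tends to $1$. Fix such a point $y=(\omega,v)$ and put $z=\varphi_1(y)=(\tilde\omega,\tilde v)$. For large $k$, every possible value of $D_k$ is taken at some $y'\in K'$ with $y'\sim_ky$. Consider any such $y'$ with $\Delta_k(y,y')\neq0$, and put $z'=\varphi_1(y')$. Below, $o(1)$ refers to $k\to\infty$ and is uniform in $y'$.

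Let $l\leq k$ be the largest integer with $z\sim_lz'$. By continuity, $l\to\infty$. Put $H=R2^l$, $s=s_{y,y'}$ and $\tilde s=s_{z,z'}$. Lemma~\ref{shear} applies at level $l$ to both pairs.

\medskip
\emph{The two pairs have almost the same shear.} Let $0\leq t<H$ be such that $\sigma^ty,\sigma^ty'\in K$. By equivariance there are $n,n'\geq0$ and indices $i,i'$ with
\begin{align*}
\sigma^nz&=\varphi_i(\sigma^ty),& f^{(t)}(y)+\rho_1(y)&=f^{(n)}(z)+\rho_i(\sigma^ty),\\
\sigma^{n'}z'&=\varphi_{i'}(\sigma^ty'),& f^{(t)}(y')+\rho_1(y')&=f^{(n')}(z')+\rho_{i'}(\sigma^ty').
\end{align*}
The convergence of the ergodic averages at $y$ and $z$ gives $n=t+o(H)$, uniformly in $t$. In particular $n\leq2H\leq l2^l$. Subtracting the two equations on the right, we get
\begin{equation}\label{diff}
f^{(n')}(z')-f^{(n)}(z')=s(t)-\tilde s(n)+\big(\rho_1(y')-\rho_1(y)\big)-\big(\rho_{i'}(\sigma^ty')-\rho_i(\sigma^ty)\big).
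\end{equation}
By \eqref{sh1}, the right-hand side is at most $2400R+800$ in absolute value. Hence $|n-n'|\leq200R$. Also $\sigma^ty\sim_l\sigma^ty'$ and
\[
\varphi_i(\sigma^ty)=\sigma^nz\sim_l\sigma^nz'=\sigma^{n-n'}\varphi_{i'}(\sigma^ty'),
\]
so \eqref{sep} yields $i=i'$ and $n=n'$. Now \eqref{diff}, the uniform continuity of the $\rho_i$ on $K$, and \eqref{sh1} give
\[
s(t)=\tilde s(n)+o(1)=\tilde s(t)+o(1).
\]

At most $4\eta H$ values of $t<H$ were excluded, and for them $|s(t)-\tilde s(t)|\leq1600R$. So the average of $|s-\tilde s|$ over $[0,H)$ is less than $1/100$ for large $k$. By \eqref{sh2},
\begin{equation}\label{digits}
\big|\Delta_l(y,y')\,\zeta_l-\Delta_l(z,z')\big|<\frac1{50},\qquad\text{where }\zeta_l=\e\big((\omega-\tilde\omega)/2^l\big).
\end{equation}

\emph{The digits of $y$ and $z$ eventually agree.} If $l<k$, then $\Delta_l(y,y')=0$ and $\Delta_l(z,z')\neq0$, contrary to \eqref{digits}. Thus $l=k$. The two differences in \eqref{digits} are integers, so $\Delta_k(z,z')=\pm\Delta_k(y,y')$ and $|\zeta_k\mp1|<1/50$. This holds for every large $k$, and $\zeta_k=\zeta_{k+1}^2$. Hence $|\zeta_k-1|<1/25$ and the sign is $+$. In other words,
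\[
D_k(z')=D_k(y')+\big(D_k(z)-D_k(y)\big).
\]
This is trivially true for $y'=y$ as well. Since $D_k(y')$ takes every possible value, the translation by $D_k(z)-D_k(y)$ maps the finite set of possible digits into itself. Therefore $D_k(z)=D_k(y)$ for all large $k$.

By $(P4)$, there are $j\in\Z$ and $c\in\tG$ such that $\varphi_1(y)=\sigma^j\bar cy$ on a set of positive measure. So $E(x)$ meets the orbit of $cx$ for a set of $x$ of positive measure. By Lemma~\ref{orbits}, $E(x)=\{T_tcx\}$ a.e.\ for some $t\in\R$. \qed

\subsection{Proof of Proposition \ref{base}}\label{sec:base}
Define $\cF(V)$ and $\cF(V\times V)$ in the same way as $\cF(Y)$. On each of these groups, the measure of the set where $a(\cdot,0)\neq b(\cdot,0)$ is a complete bi-invariant metric, denoted by $\dist(a,b)$. We say that $a\in\cF(V)$ has \emph{level $m$} if $\bar a$ acts by a permutation of $V_0\times\dots\times V_m$, leaving the other coordinates fixed, and $\theta(a,v)$ depends only on $v_0,\dots,v_m$. Approximation of measurable sets by cylinders shows that every $a$ for which $\theta(a,\cdot)$ takes countably many values is a limit of elements of finite level. The same holds on $V\times V$.

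Assume first that $G$ is infinite. By the theorems of Ornstein and Weiss \cite{OW} and Dye \cite{Dy}, a free ergodic action of $G$ is orbit equivalent to the dyadic odometer. So there is a free measure-preserving action of $G$ on $V$ whose orbits are, a.e., the tail classes.

For each $v$, take the element of $G$ which moves $v$ to its image under the odometer, and lift it by a fixed section $G\to\tG$. Multiplying along orbits of the odometer, we obtain elements $\gamma(v',v)\in\tG$, defined for tail equivalent $v,v'$ and taking countably many values, such that
\[
\gamma(v'',v')\gamma(v',v)=\gamma(v'',v),\qquad\bar\gamma(v',v)v=v'.
\]
Here a bar denotes the image in $G$. For $c\in\tG$ put $\theta(c,v)=\gamma(\bar cv,v)^{-1}c\in\R$. As $\R$ is central, $\theta(c'c,v)=\theta(c',\bar cv)+\theta(c,v)$. Thus $\tG$ becomes a subgroup of $\cF(V)$, with $\R$ acting by translations.

The next lemma is a variant of the fact that a sofic approximation of an amenable group has an ergodic approximate commutant, cf.\ \cite{KeLi}.

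\begin{lemma}\label{central}
Let $F\subset\tG$ be finite, $m\geq0$ and $\eps>0$. There is $a\in\cF(V)$ of finite level such that $\dist(ac,ca)<\eps$ for $c\in F$, and $|\langle\phi\circ\bar a,\phi\rangle|\leq\frac12\|\phi\|_2^2$ for every mean zero function $\phi$ of $v_0,\dots,v_m$.
\end{lemma}
\begin{proof}
Let $\eta>0$. Choose $n$ and a set $A\subset V$ with $\nu(A)>1-\eta$ such that $\bar cv$ and $v$ agree beyond the coordinate $n$ for $v\in A$, $c\in F$. Put $\xi(v)=\gamma(v,v^0)$, where $v^0$ is obtained from $v$ by setting $v_1,\dots,v_n$ equal to $0$. Then, in $\tG$,
\begin{equation}\label{xi}
\xi(\bar cv)\,\theta(c,v)=c\,\xi(v)\qquad(v\in A,\ c\in F).
\end{equation}
Define
\[
b(v,w,r)=\Big(\bar\xi(v)w,\ \ \bar\xi\big(\bar\xi(v)w\big)^{-1}v,\ \ r+\theta(\xi(v),w)\Big).
\]
The map $\bar b$ is the flip of $V\times V$ conjugated by $(v,w)\mapsto(v,\bar\xi(v)w)$. Hence $b\in\cF(V\times V)$, and the first coordinate of $\bar b(v,w)$ is independent of $v$. Let $c\in F$ act on $(v,r)$ and fix $w$. By \eqref{xi}, $bc$ and $cb$ agree whenever both $v$ and $\bar\xi(v)w$ belong to $A$. So $\dist(bc,cb)<2\eta$.

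For a large $m'\geq m$, approximate each $c\in F$ within $\eta$ by an element $c'$ of level $m'$. Approximate $b$ within $\eta$ by an element $b'$ which involves only the coordinates $1,\dots,m'$ of $v$ and $w$. Then $\dist(b'c',c'b')<6\eta$. Rename $w_1,\dots,w_{m'}$ as $v_{m'+1},\dots,v_{2m'}$. This turns $b'$ into an element $a\in\cF(V)$ of level $2m'$ and does not affect $c'$. Hence $\dist(ac,ca)<8\eta$. Moreover, by the independence noted above,
\[
|\langle\phi\circ\bar a,\phi\rangle|\leq2\eta\|\phi\|_\infty^2\leq2^{m+1}\eta\|\phi\|_2^2.
\]
It remains to take $\eta$ small.
\end{proof}

Starting with $m_0=0$, we choose inductively increasing finite sets $F_i\subset\tG$, whose union projects onto $G$, elements $a_i\in\cF(V)$ and integers $m_i>m_{i-1}$, in this order, so that:
\begin{enumerate}
\item[(i)] for $v$ outside a set of measure $2^{-i}$, every $v'$ which agrees with $v$ beyond the coordinate $m_{i-1}$ is of the form $\bar cv$ with $c\in F_i$;
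\item[(ii)] $a_i$ is given by Lemma~\ref{central} for $F_i$, $m_{i-1}$ and $\eps=2^{-i}/|F_i|$;
\item[(iii)] $a_i$ has level $m_i$, and $q_i=\theta(a_i^{-1},\cdot)$ satisfies $2^{i+1}4^{-m_i}\|q_i\|_\infty\leq3^{-m_i}$.
\end{enumerate}
If $G$ is finite, then $H^2(G,\R)=0$, so $\tG=\R\times G$. In this case we let $G$ act on $V=G$ by left translations, take $F_i=G$ and $m_i=i$, and let $a_i$ run periodically through the right translations, with $q_i=0$. The rest of the proof covers both cases.

Put $\Phi_i(\omega)=a_1^{\omega_{2m_1}}\cdots a_i^{\omega_{2m_i}}$, an element of level $m_i$. For $y=(\omega,v)$ we have
\[
\Phi_i(\omega)^{-1}(v,r)=\big(u_i(y),\ r+Q_1(y)+\dots+Q_i(y)\big),
\]
where $u_0=v$, $u_i=\bar a_i^{-\omega_{2m_i}}u_{i-1}$ and $Q_i=\omega_{2m_i}q_i(u_{i-1})$. Each $u_i$ has distribution $\nu$ and is independent of $\omega$. For $\omega\neq-1$, the element $\Phi_i(\omega+1)\Phi_i(\omega)^{-1}$ is the same for all large $i$. Define
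\[
\hat\sigma(\omega,v,r)=\big(\omega+1,\ \Phi_i(\omega+1)\Phi_i(\omega)^{-1}(v,r)\big)=\Big(\sigma y,\ r-\sum_j\big(Q_j(\sigma y)-Q_j(y)\big)\Big),
\]
and $\sigma(-1,v)=(0,v)$. If $4^{k-1}\nmid\omega+1$, then only $\omega_1,\dots,\omega_{2k-2}$ change, and only the $a_i$ with $m_i<k$ are involved. This gives $(P1)$.

For $c\in\tG$, the maps $(\omega,v,r)\mapsto(\omega,\Phi_i(\omega)c\,\Phi_i(\omega)^{-1}(v,r))$ have summable consecutive distances, by (ii). So they converge in $\cF(Y)$, and are eventually constant at a.e.\ point. The limits define an action of $\tG$ which commutes with $\hat\sigma$, and the induced action of $G$ on $Y$ is free.

\medskip
\emph{Proof of $(P2)$ and $(P3)$.} Let $\chi_i(\omega)=\min(1,2^i\|\omega/2^{2m_i-1}\|)$, where $\|\cdot\|$ is the distance to the nearest integer. Since $\chi_i=1$ outside a set of measure $2^{1-i}$, the sum $g=\sum_i(1-\chi_i)Q_i$ has a.e.\ finitely many non-zero terms. Conjugate $\hat\sigma$ and the action of $\tG$ by $(y,r)\mapsto(y,r+g(y))$. We have $Q_i(\sigma y)=Q_i(y)$ unless $2^{2m_i-1}\mid\omega+1$, and in that case $\chi_i(\omega+1)=0$. Hence $\hat\sigma$ becomes $(y,r)\mapsto(\sigma y,r-h(y))$, where
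\[
h(y)=\sum_iQ_i(y)\big(\chi_i(\omega+1)-\chi_i(\omega)\big).
\]
This is $(P3)$. The $i$-th term depends only on $D_0,\dots,D_{m_i}$ and is bounded by $3^{-m_i}$, by (iii). So $|h|\leq1$ and $(P2)$ holds.

\medskip
\emph{Proof of $(P4)$.} The action of $\Z\times G$ is free, because $G$ acts freely and fixes $\omega$. It preserves tail classes. Conversely, let $y'$ be tail equivalent to a typical point $y$. After applying a power of $\sigma$, we may assume that they have the same $\omega$. For large $i$, the points $u_{i-1}(y)$ and $u_{i-1}(y')$ agree beyond the coordinate $m_{i-1}$. By (i), (ii) and the Borel--Cantelli lemma, for a large $i$ there is $c\in F_i$ such that $u_{i-1}(y')=\bar cu_{i-1}(y)$, and $\bar a_j^{-1}$ commutes with $\bar c$ at $u_{j-1}(y)$ for all $j\geq i$. By induction, $u_j(y')=\bar cu_j(y)$ for all $j\geq i$. This means that $y'=\bar cy$.

\medskip
\emph{Proof of $(P5)$.} Let $\mathcal I_i$ be the $\sigma$-algebra generated by $u_i$ and the $\omega_j$ with $j>2m_i$. These $\sigma$-algebras decrease. Their atoms are orbit segments of $\sigma$, so each of them contains the $\sigma$-invariant sets.

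Let $\Psi$ be a mean zero function of $D_0,\dots,D_{m_l}$. For $i\geq l$ we have $\mathbb E(\Psi|\mathcal I_i)=\phi_i(u_i)$, where $\phi_i$ is a mean zero function of the coordinates $0,\dots,m_i$, and
\[
\phi_i=\tfrac12(\phi_{i-1}+\phi_{i-1}\circ\bar a_i)\qquad(i>l).
\]
If $G$ is infinite, then (ii) gives $\|\phi_i\|_2^2\leq\frac34\|\phi_{i-1}\|_2^2$. If $G$ is finite, the product of these averaging operators over one period has norm $<1$ on mean zero functions, since a function whose norm is preserved is invariant under all right translations. In both cases $\|\phi_i\|_2\to0$. So $\Psi$ is orthogonal to all invariant functions, and $\sigma$ is ergodic. \qed

\section{Proof of Theorem \ref{main2}}
The argument adapts that of \cite{KL} to joinings. By Remark~\ref{known}(a), we may assume that $\ct$ is a continuous flow on a compact metric space. Fix $q\geq1$. The finite joinings with fibers of cardinality $q$ form a separable metric space under convergence in measure, finite sets being compared by the Hausdorff metric $d_H$. We show that each class of time shifts is open in this space. This proves the first assertion, and the second then follows from Remark~\ref{known}(c).

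Choose $t_0$ such that $\ct$ has the $R(t_0,P)$-property and $S=S_{t_0}$ is ergodic, and put $T=T_{t_0}$. Fix $E$. By Lemma~\ref{orbits}, there is $\eps<1/(10q)$ such that the set
\[
A=\{w:\ d(u,T_pu')>2\eps\text{ for all }u,u'\in E(w),\ p\in P\}
\]
has measure $>3/4$. Let $\kappa=\kappa(\eps)$. Choose $N\geq10$ so that, outside a set of measure $0.1$, the $S$-orbit of $w$ visits $A$ with frequency $>2/3$ in each interval $[M,M+L]$ with $L\geq\max(N,\kappa M)$. Let $Z$ and $\delta$ be given by Definition~\ref{def:R}. Decrease $\delta$ so that every $T_p$, $p\in P$, maps $\delta$-close points to $\eps$-close points.

Let $E'$ be so close to $E$ that $B=\{w:d_H(E(w),E'(w))\geq\delta\}$ has measure $<\kappa/100$. By the maximal inequality, outside a set of measure $0.1$ the frequency of visits to $B$ is at most $\kappa/10$ in every interval $[0,n)$. Also, $E(w)\cup E'(w)\subset Z$ outside a set of measure $2q\eps<0.2$. Take $w$ outside these three exceptional sets. Then $w\notin B$, so there are $\delta$-close points $x\in E(w)$ and $x'\in E'(w)$.

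Suppose that they lie on different orbits, and let $M,L,p$ be as in \eqref{R}. In $[M,M+L]$ there are at most $0.4L$ values of $n$ with $S^nw\notin A$, and at most $0.3L$ values with $S^nw\in B$. So for some $n$ we have $S^nw\in A\setminus B$ and $d(T^nx,T_pT^nx')<\eps$. The point $T^nx'\in E'(S^nw)$ is $\delta$-close to some $u\in E(S^nw)$. Hence $d(T^nx,T_pu)<2\eps$, which contradicts $S^nw\in A$. Thus $x$ and $x'$ lie on one orbit. By Lemma~\ref{orbits}, $E'$ is a time shift of $E$. \qed

\section{Proof of Theorem \ref{main3}}
The group $C(\ct)$ acts diagonally on $X\times X$. Let $L^2_0(X\times X)$ be the space of mean zero functions.

\begin{proposition}\label{nogap}
Under the assumptions of Theorem~\ref{main3}, every finite convex combination of elements of $C(\ct)$ has norm $1$ on $L_0^2(X\times X)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main3}]
First let $H$ be a countable subgroup of $C(\ct)$ which has property (T) as a discrete group. If $H$ acted ergodically on $X\times X$, property (T) would give a convex combination of norm $<1$. So $H$ is not weakly mixing, and its Kronecker factor is a non-trivial factor of $\ct$. The image of $H$ in the centralizer of this factor flow is relatively compact. By Remark~\ref{known}(b) and (c), that centralizer contains $\R$ as an open subgroup, so the image is finite. The kernel is finite as well: it preserves the finite fibers over the factor, and two elements of $C(\ct)$ which agree on a set of positive measure are equal. Hence $H$ is finite.

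Now let $H\subset EC(\ct)$ have property (T), and let $\widehat H\subset C(\ct)$ be a countable group projecting onto $H$. The derived subgroups $H'$ and $H''$ have finite index in $H$, and $H'$ has property (T). So the center of $\widehat H/\widehat H''$ has finite index, and $\widehat H'/\widehat H''$ is finite by Schur's theorem. By a theorem of Serre \cite[Theorem 1.7.11]{BHV}, a central extension of a discrete group with property (T) has property (T) provided its abelianization is finite. Thus $\widehat H'$ has property (T). By the first part it is finite, and therefore so are $H'$ and $H$.
\end{proof}

We turn to Proposition~\ref{nogap}. Fix $t_0$ and $P$ as in Definition~\ref{def:unif}, and put
\[
T=T_{t_0},\qquad a=\min_{p\in P}\int d(x,T_px)\,d\mu>0.
\]
If $L\geq1/\eps$, then \eqref{R} gives $d_{[M,M+L]}(x,T_px')\leq3\eps$. Use this with $\eps=a/100$, the corresponding $\kappa$, and $N$ large. By Remark~\ref{erg}, we may shrink $Z$ slightly so that also $d_{[M,M+L]}(x',T_px')>a/2$. Then $d_{[M,M+L]}(x,x')>a/4$, and so $d_{M+L+1}(x,x')\geq a\kappa/8$. Since $d_1=d$, we obtain a set $Z_*$ with $\mu(Z_*)>0.98$ and a number $0<r_*\leq a/8$ such that
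\begin{equation}\label{apart}
\max_{m\leq3M(x,x')}d_m(x,x')\geq r_*\quad\text{for all }x,x'\in Z_*\text{ on different orbits}.
\end{equation}
Put $b=2/r_*$ and $r=r_*/(4000b)$. The point of the next lemma is that $b$ does not depend on $S$.

\begin{lemma}\label{equi}
For every $S\in C(\ct)$ there are sets $A_n$ with $\mu(A_n)\to1$ such that $x,x'\in A_n$ and $d_n(x,x')\leq r$ imply $d_n(Sx,Sx')\leq2br$.
\end{lemma}
\begin{proof}
Let $\lambda$ be an ergodic self-joining of $T$ with $\int d\,d\lambda<1/b$. By the maximal inequality and \eqref{apart}, the pairs lying on one orbit of $\ct$ have positive measure. By ergodicity, $\lambda$ is then the graph of some $T_t$, and so is $S\times S$-invariant. Since $d\leq1$, it follows that
\begin{equation}\label{joinineq}
\int d(Sx,Sx')\,d\lambda\leq b\int d(x,x')\,d\lambda
\end{equation}
for every ergodic self-joining of $T$, and hence for every self-joining.

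Refine the topology of $X$ to a Polish topology, with the same Borel sets, in which $T$ and $S$ are continuous. Let $A_n$ consist of the points whose $n$-th empirical measure is within $\eta_n$ of $\mu$ in the Prokhorov metric, where $\eta_n\to0$ so slowly that $\mu(A_n)\to1$. Suppose that the assertion fails for infinitely many $n$. The empirical measures of the corresponding pairs are tight, and any limit point is a self-joining violating \eqref{joinineq}. So it fails for only finitely many $n$, and for these we replace $A_n$ by the empty set.
\end{proof}

\begin{lemma}\label{doubling}
There are $\alpha\in(0,1/4]$ and $K\in\N$ such that the following holds for all large $n$. If $J$ closed $d_n$-balls of radius $4br$ cover a set of measure $0.9$, then $KJ$ sets of $d_{2n}$-diameter at most $r$ cover a set of measure $2\alpha$.
\end{lemma}
\begin{proof}
Take $\kappa,\delta,Z$ from Definition~\ref{def:unif} for $\eps=r/2<a/100$ and some $N\geq1/\eps$. Divide a compact set of measure $>0.99$ into $K$ pieces of diameter $<\delta$. Let $\mathcal D_n$ be the family of dyadic intervals of integers contained in $[0,4n/\kappa]$ and of length at least $\kappa n/24$. Its cardinality is bounded in $n$. For large $n$, the set
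\[
X_n=\{x:\ d_I(x,T_px)>a/2\text{ for all }I\in\mathcal D_n,\ p\in P\}
\]
has measure $>0.99$.

Assign to each covered point $x$ the center $x^*$ of a ball containing it. Call $t$ bad for $x$ if $d_{[t,t+m)}(x,x^*)\geq r_*/2$ for some interval $[t,t+m)\subset[0,n)$. The bad times can be covered by disjoint intervals of this kind, so there are at most $8brn/r_*=n/500$ of them. Hence some $t\leq n/2$ is bad only on a set of measure at most $1/250$. Discard this set and apply $T^t$. We get $J$ disjoint sets, on each of which $d_m<r_*$ for all $m\leq n/2$. Intersect them with $Z\cap Z_*\cap X_n$ and with the $K$ pieces. This gives at most $KJ$ disjoint sets, which we call cells, of total measure at least $1/2$.

Let $x,x'$ belong to one cell and lie on different orbits. By \eqref{apart}, $M(x,x')>n/6$. If $M(x,x')\geq2n/\kappa$, then $d_{2n}(x,x')<\eps$ by \eqref{U}. Otherwise $[M,M+L]$ contains an interval $I\in\mathcal D_n$ of at least a quarter of its length, so that $d_I(x,T_px')\leq12\eps$ for some $p\in P$. In this case give the pair $(x,x')$ the color $(I,p)$. Three pairs $(x,x')$, $(x',x'')$, $(x,x'')$ cannot have the same color, for then
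\[
d_I(x',T_px')\leq d_I(x',T_px'')+d_I(T_px'',x)+d_I(x,T_px')\leq36\eps<a/2.
\]
By Ramsey's theorem there is $K_0$, independent of $n$, such that among any $K_0$ points of a cell lying on different orbits, two satisfy $d_{2n}<\eps$. Orbits are null sets. So two independent random points of a cell satisfy $d_{2n}<\eps$ with probability at least $K_0^{-2}$. By Fubini's theorem, each cell has a subset of relative measure at least $K_0^{-2}$ and of $d_{2n}$-diameter at most $r$. Take $\alpha=K_0^{-2}/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nogap}]
Let $J_n$ be the least number of sets of $d_n$-diameter at most $r$ which cover a set of measure $2\alpha$. By weak mixing, $d_n$ converges a.e.\ to $\int d\,d(\mu\otimes\mu)\geq a/2>r$. Since $(\mu\otimes\mu)\{d_n\leq r\}\geq4\alpha^2/J_n$, we have $J_n\to\infty$.

Suppose that the proposition fails. Fix $0<\gamma\leq\alpha/20$ with $1600K\gamma^2\leq\alpha^3$. Taking a power, we find a finite convex combination $\Pi$ of norm at most $\gamma$ on $L^2_0(X\times X)$, and hence also on $L^2_0(X)$.

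Put $\beta=\alpha/J_n$. From an optimal cover we can cut $J_n$ disjoint sets $C_j$ of measure $\beta$ and of $d_n$-diameter at most $r$. Their union $C$ has measure $\alpha$. Consider the non-negative function
\[
F=\Pi\Big(\sum_j\mathbf 1_{C_j\times C_j}\Big).
\]
For large $n$ we have $\|F\|_2^2\leq(\alpha\beta)^2+\gamma^2\alpha\beta\leq2\gamma^2\beta$. Furthermore, $\int F(x,\cdot)\,d\mu=\beta\,\Pi\mathbf 1_C(x)$ and $\|\Pi\mathbf 1_C-\alpha\|_2\leq\gamma$. Finally, both marginals of $\sum_j\mathbf 1_{C_j\times C_j}$ are bounded by $\beta$, so Lemma~\ref{equi} shows that the integral of $F$ over $\{d_n>2br\}$ is $o(\beta)$.

Let $B_n(x)$ be the closed $d_n$-ball of radius $2br$ around $x$. By Chebyshev's inequality, for large $n$ there is a set of measure at least $0.9$ on which
\[
\int_{B_n(x)}F(x,\cdot)\,d\mu\geq\frac{\alpha\beta}4,\qquad\int F(x,\cdot)^2\,d\mu\leq100\gamma^2\beta.
\]
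On this set the Cauchy--Schwarz inequality gives
\[
\mu(B_n(x))\geq\frac{\alpha^2\beta}{1600\gamma^2}\geq\frac K{J_n}.
\]
A maximal disjoint family of these balls has at most $J_n/K$ members, and the balls with the same centers and radius $4br$ cover the set. By Lemma~\ref{doubling}, $J_{2n}\leq J_n$ for all large $n$. This contradicts $J_n\to\infty$.
\end{proof}

\section{Final remarks}\label{final}
Taking $t_0=p$ in Proposition~\ref{ratner}, we see that the flows of Theorem~\ref{main} satisfy the original condition of \cite{Ra2}, in which $P=\{-t_0,t_0\}$, for every $0<t_0\leq1$. So infinite essential centralizers are not an effect of the later weakenings of the definition.

The full classification remains open. For weakly mixing flows with the uniform Ratner's property, we have shown that all countable amenable groups occur as essential centralizers, and that no group with an infinite Kazhdan subgroup, such as $SL_3(\Z)$, does. We do not know whether the free group of rank two occurs, nor whether uniformity is needed in Theorem~\ref{main3}. Our construction cannot go beyond amenable groups, because in it $G$ acts freely within the classes of a hyperfinite measure-preserving equivalence relation. If $EC(\ct)$ is always amenable, then Theorem~\ref{main} lists all the centralizers of free ergodic flows with Ratner's property.

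\end{document}
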